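\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{\bf A Short Proof of Well-posedness for Mean-Field\\
Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shi, Wang and Yong on the existence, uniqueness, $L^q$-estimate ($2\le q<\infty$) and stability of adapted M-solutions to mean-field backward stochastic Volterra integral equations (MF-BSVIEs, for short). The drift is taken as the unknown and is measured by a weighted sum of its norms over time strips. The whole theorem then follows from one linear estimate and one application of the contraction mapping theorem. The only tools from stochastic analysis are martingale representation and the moment inequalities for It\^o integrals.
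\end{abstract}

\medskip

\noindent{\bf Keywords.} Mean-field backward stochastic Volterra integral equation, adapted M-solution, well-posedness, martingale representation.

\medskip

\noindent{\bf AMS Mathematics subject classification.} 60H20, 47H10.

\section{Introduction.}

Fix $T>0$. Let $W(\cdot)$ be a real standard Brownian motion on a complete probability space $(\Omega,\cF,\PP)$, and write $\FF=\{\cF_t\}_{t\ge0}$ for the filtration generated by $W(\cdot)$ and the null sets. We study the {\it mean-field backward stochastic Volterra integral equation} (MF-BSVIE, for short)
\begin{equation}\label{eq}
Y(t)=\psi(t)+\int_t^Tg\big(t,s,X(t,s),\Gamma(t,s,X(t,s))\big)ds-\int_t^TZ(t,s)dW(s)
\end{equation}
on $[0,T]$, in which
\begin{equation}\label{XG}
\begin{aligned}
X(t,s)&=\big(Y(s),Z(t,s),Z(s,t)\big),\\
\Gamma(t,s,X)(\omega)&=\int_\Omega\theta\big(t,s,\omega,\omega',X(\omega),X(\omega')\big)\PP(d\omega').
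\end{aligned}
\end{equation}
Special cases are the backward stochastic differential equations (BSDEs, for short) of Pardoux--Peng \cite{PP}, the mean-field BSDEs of Buckdahn--Li--Peng \cite{BLP}, and the backward stochastic Volterra integral equations (BSVIEs, for short) of Lin \cite{Lin} and Yong \cite{Yong}. Equation \eqref{eq} is due to Shi--Wang--Yong \cite{SWY}. Their Theorem 3.2 assumes that $g$ and $\theta$ are Lipschitz and grow at most like $|Z(s,t)|^{2/q}$ in $Z(s,t)$. It gives a unique adapted M-solution, an $L^q$-estimate and an $L^2$-stability estimate.

Let us recall how such results have been proved. For BSVIEs with $q=2$, Yong \cite{Yong} builds the solution on successive small intervals, which are joined by solving stochastic Fredholm equations. Wang--Shi \cite{WS} replace this construction by a single contraction in an exponentially weighted norm. Theirs is the closest argument to the one below, but its basic estimate rests on the It\^o isometry and concerns $q=2$ only. For $q>2$, the proof in \cite{SWY} uses three fixed point arguments. The first solves a family of nonlinear mean-field BSDEs indexed by $t$, the second solves \eqref{eq} in $L^2$, and the third solves it again in $L^q$ with $Z(s,t)$ frozen. The estimates are derived afterwards. Wang--Yong--Zhou \cite{WYZ} pass from $L^2$ to $L^q$ in the same way for anticipating generators. Hao--Hu--Wen \cite{HHW} also use a family of BSDEs, for law-dependent generators that do not involve $Z(s,t)$.

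The present proof rests on one observation. Cut the triangle $\{t\le s\}$ into $N$ strips according to the value of $s$. The part of the drift lying in one strip has no effect on $X$ in the later strips, and an effect of order $N^{-1/2}$ in each of the others. A triangular matrix with entries of order $N^{-1/2}$ has norm of order $N^{-1/2}$ on $\ell^1$ with the weights $2^k$.

This simplifies the argument in three ways. First, $Y(s)$, $Z(t,s)$, $Z(s,t)$ and the nonlocal term are treated together, with no BSDE theory and no use of It\^o's formula. Second, the same computation serves every exponent: it gives a contraction for the exponent $2$ and an invariant ball for the exponent $q$, so that one fixed point is enough. Third, the two estimates of the theorem are read off from these two properties.

Several ingredients come from earlier work. Liang--Lyons--Qian \cite{LLQ} take the finite variation part of a BSDE as the unknown, and Cheridito--Nam \cite{CN} encode the solution of a backward equation by one terminal random variable. The weights $2^k$ are a discrete form of those of Bielecki \cite{Bie} and of \cite{WS}. The use of the exponent $2/q$ to reduce the $q$-th moment of the $Z(s,t)$ term to a second moment is from \cite{SWY}. The contribution of this paper is the norm \eqref{norm} together with Proposition \ref{key}.

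Section 2 fixes the notation and recalls martingale representation. Section 3 contains the linear estimate, the proof of the theorem, and some remarks.

\section{Preliminary Results.}

\subsection{Formulation of MF-BSVIEs.}

All processes are jointly measurable, and relations between them are understood almost everywhere in the time variables and in $\omega$. Put $\Delta=\{(t,s):0\le t\le s\le T\}$. Functions on $\Delta$ are extended by zero to $[0,T]^2$. The letter $K$ denotes a constant whose value may change between occurrences.

Let $2\le p<\infty$. For a scalar or vector process $\xi$ on $[0,T]$, set
$$\|\xi\|_p=\Big(\E\int_0^T|\xi(t)|^pdt\Big)^{1/p}.$$
Let $\cL^p=L^p_{\cF_T}(0,T;\R^n)$ consist of the $\R^n$-valued processes with $\xi(t)$ being $\cF_T$-measurable and $\|\xi\|_p<\infty$. Let $\cM^p$ consist of the pairs of $\R^n$-valued processes $Y$ on $[0,T]$ and $Z$ on $[0,T]^2$ such that $Y(\cdot)$ and almost every $Z(t,\cdot)$ are $\FF$-adapted,
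$$\|(Y,Z)\|_{\cM^p}=\|Y\|_p+\Big\|\Big(\int_0^T|Z(\cdot,s)|^2ds\Big)^{1/2}\Big\|_p<\infty,$$
and
\begin{equation}\label{M}
Y(t)=\E Y(t)+\int_0^tZ(t,s)dW(s).
\end{equation}
This is the space $\cM^p[0,T]$ of \cite{SWY}. The norm used there is at most a constant multiple of the one above.

\begin{definition}
An {\it adapted M-solution} of \eqref{eq} is a pair $(Y,Z)\in\cM^2$ for which \eqref{eq} holds almost surely, for almost every $t\in[0,T]$.
\end{definition}

\subsection{Martingale representation.}

We use two classical facts; see \cite[Sections 1.3, 3.3 and 3.4]{KS}. The first is that every square integrable $\cF_T$-measurable $\eta$ equals $\E\eta+\int_0^T\zeta(s)dW(s)$ for a unique square integrable progressively measurable $\zeta$. The second follows from the Burkholder--Davis--Gundy and Doob inequalities:
\begin{equation}\label{BDG}
\E\Big(\int_0^T|\zeta(s)|^2ds\Big)^{p/2}\le K\E|\eta|^p,\qquad K=K(p,n).
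\end{equation}
For $\xi\in\cL^2$, define $(Y^\xi,Z^\xi)$ by
\begin{equation}\label{rep}
\xi(t)=\E\xi(t)+\int_0^TZ^\xi(t,s)dW(s),\qquad Y^\xi(t)=\E[\xi(t)\,|\,\cF_t],
\end{equation}
and put $X^\xi(t,s)=(Y^\xi(s),Z^\xi(t,s),Z^\xi(s,t))$ for $(t,s)\in\Delta$. Then $X^\xi$ is linear in $\xi$, and $X^\xi(t,s)$ is $\cF_s$-measurable.

\begin{lemma}\label{lem}
For $\xi\in\cL^2$, the pair $(Y^\xi,Z^\xi)$ is the only element of $\cM^2$ satisfying
\begin{equation}\label{triv}
Y(t)=\xi(t)-\int_t^TZ(t,s)dW(s).
\end{equation}
If $\xi\in\cL^p$, then $\|(Y^\xi,Z^\xi)\|_{\cM^p}\le K\|\xi\|_p$.
\end{lemma}

\begin{proof}
The bound is Jensen's inequality and \eqref{BDG}, integrated in $t$. Jointly measurable versions of $Y^\xi$ and $Z^\xi$ exist when $\xi$ is a step function of $t$, and hence in general, by density and the bound with $p=2$. Conditioning the first identity of \eqref{rep} on $\cF_t$ gives \eqref{M}, and subtraction gives \eqref{triv}. Conversely, \eqref{M} and \eqref{triv} imply $\xi(t)=\E Y(t)+\int_0^TZ(t,s)dW(s)$. This determines $Z$, and then \eqref{triv} determines $Y$.
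\end{proof}

\section{Well-posedness of MF-BSVIEs.}

For $x=(y,z,\hat z)\in\R^{3n}$ and $p\ge2$, write
$$\rho_p(x)=|y|+|z|+|\hat z|^{2/p}.$$
Since $2/p\le1$, the function $\rho_p$ is subadditive. In this notation, hypothesis (H3)$_q$ of \cite{SWY} reads as follows.

\medskip

{\bf(H)$_q$} Both $g:\Delta\times\Omega\times\R^{3n}\times\R^m\to\R^n$ and $\theta:\Delta\times\Omega^2\times\R^{3n}\times\R^{3n}\to\R^m$ are measurable. With the other arguments fixed, $g$ is $\FF$-progressively measurable in $(s,\omega)$, and $\theta$ is progressively measurable in $(s,\omega,\omega')$ for the completed product filtration. There is an $L>0$ such that, uniformly in the omitted arguments $(t,s,\omega,\omega')$,
\begin{align*}
|g(x_1,\gamma_1)-g(x_2,\gamma_2)|&\le L\big(\rho_2(x_1-x_2)+|\gamma_1-\gamma_2|\big),\\
|\theta(x_1,x_1')-\theta(x_2,x_2')|&\le L\big(\rho_2(x_1-x_2)+\rho_2(x_1'-x_2')\big),\\
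|g(x,\gamma)|&\le L\big(1+\rho_q(x)+|\gamma|\big),\\
|\theta(x,x')|&\le L\big(1+\rho_q(x)+\rho_q(x')\big).
\end{align*}

\subsection{An equation with prescribed drift.}

Call $f:\Delta\times\Omega\to\R^n$ a {\it drift} if $f(t,s)$ is $\cF_s$-measurable for almost every $(t,s)$. Put $Jf(t)=\int_t^Tf(t,s)ds$, and let $\cA^p$ be the space of drifts with $\big\|J|f|\big\|_p<\infty$. It is a Banach space, being a closed subspace of $L^p([0,T]\times\Omega;L^1(0,T;\R^n))$. For $\psi\in\cL^p$ and $f\in\cA^p$, Lemma \ref{lem} shows that
\begin{equation}\label{lin}
Y(t)=\psi(t)+\int_t^Tf(t,s)ds-\int_t^TZ(t,s)dW(s)
\end{equation}
has the unique adapted M-solution $(Y^\xi,Z^\xi)$, where $\xi=\psi+Jf$.

Given an integer $N\ge1$, let $t_k=kT/N$ and $I_k=(t_{k-1},t_k]$. For a scalar or vector process $f$ on $\Delta$, define
\begin{equation}\label{norm}
[f]_p=\sum_{k=1}^N2^k\Big\|\int_{I_k}|f(\cdot,s)|ds\Big\|_p.
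\end{equation}
This norm is monotone in $|f|$. By the triangle inequality and Jensen's inequality,
\begin{equation}\label{prop}
\big\|J|f|\big\|_p\le[f]_p\le2^{N+1}\big\|J|f|\big\|_p,\qquad\big[\,\E|f|\,\big]_p\le[f]_p.
\end{equation}
In particular, it is an equivalent norm on $\cA^p$. Set $c_2=0$, and $c_p=1$ for $p>2$.

\begin{proposition}\label{key}
Let $2\le p<\infty$. There is a constant $K_p$, depending only on $p$, $T$ and $n$, such that for all $N\ge1$, $\psi\in\cL^p$ and $f\in\cA^p$,
\begin{equation}\label{keyest}
\big[\rho_p(X^{\psi+Jf})\big]_p\le\frac{K_p}{\sqrt N}\Big([f]_p+2^N\big(\|\psi\|_p+c_p\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $K$ does not depend on $N$. Let $\xi\in\cL^p$. The Cauchy--Schwarz inequality on $I_k$, followed by H\"older's inequality on $[0,T]$, gives
\begin{align*}
&\Big(\int_{I_k}\rho_p(X^\xi(t,s))ds\Big)^p
\le\Big(\frac TN\int_t^T\rho_p(X^\xi(t,s))^2ds\Big)^{p/2}\\
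&\quad\le\frac K{N^{p/2}}\Big\{\int_0^T|Y^\xi(s)|^pds
+\Big(\int_0^T|Z^\xi(t,s)|^2ds\Big)^{p/2}+\int_0^T|Z^\xi(s,t)|^2ds\Big\}.
\end{align*}
By Lemma \ref{lem} and Fubini's theorem, the integral of the braces in $(t,\omega)$ is at most $K(\|\xi\|_p^p+\|\xi\|_2^2)$. Since $|\xi|^2\le|\xi|^p+c_p$, we obtain
\begin{equation}\label{strip}
\Big\|\int_{I_k}\rho_p(X^\xi(\cdot,s))ds\Big\|_p\le\frac K{\sqrt N}\big(\|\xi\|_p+c_p\big),\qquad1\le k\le N.
\end{equation}

Now write $\psi+Jf=\xi_1+\dots+\xi_N$, where
$$\xi_j(t)=\int_{I_j}f(t,s)ds\quad(j<N),\qquad\xi_N(t)=\psi(t)+\int_{I_N}f(t,s)ds.$$
Because $f$ is a drift, $\xi_j(t)$ is $\cF_{t_j}$-measurable, so $Z^{\xi_j}(t,s)=0$ for $s>t_j$. Because $f$ vanishes off $\Delta$, we have $\xi_j(s)=0$ for $s>t_j$, so $Y^{\xi_j}(s)=0$ and $Z^{\xi_j}(s,t)=0$ for such $s$. Thus
$$X^{\xi_j}(t,s)=0\qquad\text{for }s\in I_k,\ k>j.$$
The subadditivity of $\rho_p$ and \eqref{strip} now yield
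$$\big[\rho_p(X^{\psi+Jf})\big]_p\le\sum_{j=1}^N\sum_{k=1}^j2^k\frac K{\sqrt N}\big(\|\xi_j\|_p+c_p\big)
\le\frac{2K}{\sqrt N}\sum_{j=1}^N2^j\big(\|\xi_j\|_p+c_p\big).$$
The last sum is at most $[f]_p+2^N\|\psi\|_p+2^{N+1}c_p$, which gives \eqref{keyest}.
\end{proof}

\subsection{The general case.}

We can now prove Theorem 3.2 of \cite{SWY}.

\begin{theorem}\label{main}
Suppose that $2\le q<\infty$, that {\rm(H)$_q$} holds, and that $\psi\in\cL^q$. Then \eqref{eq} has exactly one adapted M-solution $(Y,Z)$. It belongs to $\cM^q$, and
\begin{equation}\label{Lq}
\|(Y,Z)\|_{\cM^q}\le K\big(1+\|\psi\|_q\big).
\end{equation}
If $(Y_i,Z_i)$, $i=1,2$, are the solutions for two such sets of data $(\psi_i,g_i,\theta_i)$, then
\begin{equation}\label{stab}
\begin{aligned}
&\|(Y_1,Z_1)-(Y_2,Z_2)\|_{\cM^2}^2\\
&\quad\le K\E\Big\{\int_0^T|\psi_1(t)-\psi_2(t)|^2dt+\int_0^T\Big(\int_t^T|(g_1-g_2)(t,s)|ds\Big)^2dt\Big\},
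\end{aligned}
\end{equation}
where, with $X_1=(Y_1(s),Z_1(t,s),Z_1(s,t))$ and with $\Gamma_i$ formed from $\theta_i$ as in \eqref{XG},
$$(g_1-g_2)(t,s)=g_1\big(t,s,X_1,\Gamma_1(t,s,X_1)\big)-g_2\big(t,s,X_1,\Gamma_2(t,s,X_1)\big).$$
The constant $K$ depends only on $L$, $T$, $q$ and $n$.
\end{theorem}

\begin{proof}
{\it Step 1.} Two inequalities for the generator.

For $\xi\in\cL^2$, put
$$G(\xi)(t,s)=g\big(t,s,X^\xi(t,s),\Gamma(t,s,X^\xi(t,s))\big),\qquad(t,s)\in\Delta.$$
Since $X^\xi(t,s)$ is integrable and $\cF_s$-measurable, (H)$_q$ and Fubini's theorem show that $G(\xi)$ is a drift. With $\Lambda=L+L^2$, the four inequalities of (H)$_q$ give the pointwise bounds
\begin{align*}
|G(\xi)-G(\bar\xi)|&\le\Lambda\big(\rho_2(X^{\xi-\bar\xi})+\E\rho_2(X^{\xi-\bar\xi})\big),\\
|G(\xi)|&\le\Lambda\big(1+\rho_q(X^\xi)+\E\rho_q(X^\xi)\big).
\end{align*}
Let $N$ be the least integer with $\sqrt N\ge4\Lambda\max\{K_2,K_q\}$. Take the norm $[\,\cdot\,]_2$ in the first bound and $[\,\cdot\,]_q$ in the second, remove the expectations by \eqref{prop}, and apply Proposition \ref{key}. For a constant $C=C(L,T,q,n)$, this gives
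\begin{align}
\big[G(\psi+Jf)-G(\bar\psi+J\bar f)\big]_2&\le\tfrac12[f-\bar f]_2+C\|\psi-\bar\psi\|_2,\label{A}\\
\big[G(\psi+Jf)\big]_q&\le\tfrac12[f]_q+C\big(1+\|\psi\|_q\big).\label{B}
\end{align}
Here \eqref{A} holds for all $\psi,\bar\psi\in\cL^2$ and $f,\bar f\in\cA^2$, and \eqref{B} holds for all $\psi\in\cL^q$ and $f\in\cA^q$. As $G(0)$ is bounded, \eqref{A} also shows that $G$ maps $\cL^2$ into $\cA^2$.

\medskip

{\it Step 2.} Existence and uniqueness.

By \eqref{A}, the map $\Theta f=G(\psi+Jf)$ is a contraction of $\cA^2$. Let $f^*$ be its fixed point and let $\xi^*=\psi+Jf^*$. The pair $(Y^{\xi^*},Z^{\xi^*})$ solves \eqref{lin} with the drift $f^*=G(\xi^*)$, so it is an adapted M-solution of \eqref{eq}.

Conversely, let $(Y,Z)$ be any adapted M-solution, and put $\xi(t)=Y(t)+\int_t^TZ(t,s)dW(s)$. Then $\xi\in\cL^2$, and $(Y,Z)=(Y^\xi,Z^\xi)$ by Lemma \ref{lem}. Equation \eqref{eq} says that $\xi=\psi+JG(\xi)$. Hence $G(\xi)$ is a fixed point of $\Theta$, so $G(\xi)=f^*$ and $\xi=\xi^*$.

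\medskip

{\it Step 3.} The two estimates.

The set
$$B=\big\{f\in\cA^2:[f]_q\le2C(1+\|\psi\|_q)\big\}$$
contains $0$, and $\Theta(B)\subseteq B$ by \eqref{B}. It is closed in $\cA^2$: if $f_\ell\to f$ in $\cA^2$, then along a subsequence $\int_{I_k}|f_\ell|ds\to\int_{I_k}|f|ds$ almost everywhere for each $k$, and Fatou's lemma applies. Therefore $f^*=\lim_\ell\Theta^\ell(0)$ lies in $B$. Since $\|\xi^*\|_q\le\|\psi\|_q+[f^*]_q$, Lemma \ref{lem} shows that the solution belongs to $\cM^q$ and satisfies \eqref{Lq}.

For two sets of data, let $f_i=G_i(\xi_i)$ be the fixed points, where $\xi_i=\psi_i+Jf_i$. By definition $g_1-g_2=G_1(\xi_1)-G_2(\xi_1)$. Thus \eqref{A}, applied to $G_2$, gives
\begin{align*}
[f_1-f_2]_2&\le[g_1-g_2]_2+[G_2(\xi_1)-G_2(\xi_2)]_2\\
&\le[g_1-g_2]_2+\tfrac12[f_1-f_2]_2+C\|\psi_1-\psi_2\|_2.
\end{align*}
Absorbing the middle term and using \eqref{prop}, we get
\begin{align*}
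\|\xi_1-\xi_2\|_2&\le\|\psi_1-\psi_2\|_2+[f_1-f_2]_2\\
&\le(1+2C)\|\psi_1-\psi_2\|_2+2^{N+2}\big\|J|g_1-g_2|\big\|_2.
\end{align*}
Lemma \ref{lem}, applied to $\xi_1-\xi_2$, turns this into \eqref{stab}.
\end{proof}

The same argument covers two complements to the theorem that appear in \cite{SWY}.

The first is the case $1<p<2$, which for BSVIEs goes back to Wang \cite{Wang}. Martingale representation and \eqref{BDG} remain valid in $L^p$, so Lemma \ref{lem} holds with $\cL^p$ and $\cM^p$ throughout. H\"older's inequality gives
$$\Big\|\int_{I_k}\rho_2(X^\xi(\cdot,s))ds\Big\|_p^p\le\Big(\frac TN\Big)^{p-1}\E\iint_\Delta\rho_2(X^\xi)^p\,ds\,dt\le\frac K{N^{p-1}}\|\xi\|_p^p.$$
With this in place of \eqref{strip}, inequality \eqref{A} holds with the exponent $p$ for large $N$. Existence, uniqueness and stability in $\cM^p$ follow as above for $\psi\in\cL^p$.

The second is the case where $g$ and $\theta$ do not depend on $\hat z$ and $\hat z'$. The term $|\hat z|^{2/p}$ can then be deleted from $\rho_p$, and $c_p$ disappears from \eqref{keyest}. Hence \eqref{A} and \eqref{stab} hold with the exponent $q$ in place of $2$. In general they do not, which is the reason for using an invariant ball in Step 3. The following variant of \cite[Example 3.3]{SWY} shows this.

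\begin{example}
Let $n=1$, $q>2$ and $0<\varepsilon\le T/2$. The equation
$$Y(t)=\psi(t)+\int_t^T\sin Z(s,t)\,ds-\int_t^TZ(t,s)dW(s)$$
satisfies (H)$_q$. For $\psi=0$ its adapted M-solution is zero. For $\psi(t)\equiv W(\varepsilon)$, substitution shows that it is
$$Y(t)=W(t\wedge\varepsilon)+(T-t)(\sin1)\mathbf 1_{[0,\varepsilon]}(t),\qquad Z(t,s)=\mathbf 1_{[0,\varepsilon]}(s).$$
Here $\|\psi\|_q=K\varepsilon^{1/2}$, while $\|Y\|_q\ge\|\E Y\|_q\ge\frac T2(\sin1)\varepsilon^{1/q}$. Thus $\|Y\|_q/\|\psi\|_q\to\infty$ as $\varepsilon\to0$. Consequently, the term $1$ cannot be dropped from \eqref{Lq}, and the exponent $2$ in \eqref{stab} cannot be raised to $q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bie} A.~Bielecki, {\it Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III, 4 (1956), 261--264.

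\bibitem{BLP} R.~Buckdahn, J.~Li and S.~Peng, {\it Mean-field backward stochastic differential equations and related partial differential equations}, Stochastic Process. Appl., 119 (2009), 3133--3154.

\bibitem{CN} P.~Cheridito and K.~Nam, {\it BSE's, BSDE's and fixed point problems}, Ann. Probab., 45 (2017), 3795--3828; arXiv:1410.1247.

\bibitem{HHW} T.~Hao, Y.~Hu and J.~Wen, {\it Mean-field backward stochastic Volterra integral equations: well-posedness and related particle systems}, arXiv:2511.07173.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, {\it Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{LLQ} G.~Liang, T.~Lyons and Z.~Qian, {\it Backward stochastic dynamics on a filtered probability space}, Ann. Probab., 39 (2011), 1422--1448; arXiv:0904.0377.

\bibitem{Lin} J.~Lin, {\it Adapted solution of a backward stochastic nonlinear Volterra integral equation}, Stochastic Anal. Appl., 20 (2002), 165--183.

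\bibitem{PP} E.~Pardoux and S.~Peng, {\it Adapted solution of a backward stochastic differential equation}, Systems Control Lett., 14 (1990), 55--61.

\bibitem{SWY} Y.~Shi, T.~Wang and J.~Yong, {\it Mean-field backward stochastic Volterra integral equations}, Discrete Contin. Dyn. Syst. Ser. B, 18 (2013), 1929--1967. Numbering refers to arXiv:1104.4725.

\bibitem{WYZ} H.~Wang, J.~Yong and C.~Zhou, {\it Backward stochastic differential equations and backward stochastic Volterra integral equations with anticipating generators}, arXiv:2206.12530.

\bibitem{Wang} T.~Wang, {\it $L^p$ solutions of backward stochastic Volterra integral equations}, arXiv:0912.2567.

\bibitem{WS} T.~Wang and Y.~Shi, {\it Solvability of general backward stochastic Volterra integral equations with non-Lipschitz conditions}, arXiv:1001.3557.

\bibitem{Yong} J.~Yong, {\it Well-posedness and regularity of backward stochastic Volterra integral equations}, Probab. Theory Related Fields, 142 (2008), 21--77.

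\end{thebibliography}

\end{document}
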